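\documentclass[11pt]{amsart}

\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\tilde{x}}
\newcommand{\y}{\tilde{y}}
\newcommand{\z}{\tilde{z}}
\newcommand{\kk}{\kappa}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\Hev}{\mathcal{H}^{\operatorname{ev}}_{p,d}}
\newcommand{\Hod}{\mathcal{H}^{\operatorname{od}}_{p,d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{A Short Proof of Two Boundary Schur--Weyl Duality for $\mathfrak{q}(n)$}
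\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be the natural module for the Lie superalgebra $\q(n)$, and let $M$ and $N$ be the irreducible polynomial modules indexed by the staircase and by one row. A theorem of Zhu identifies the multiplicity spaces of $M\otimes N\otimes V^{\otimes d}$ with explicit irreducible calibrated modules for a two boundary Hecke--Clifford algebra. We give a short proof in which the formulas for these modules are derived inside the tensor space. The action of the boundary generator comes from the trace of one projection. The proof needs no classification of calibrated modules, no computer algebra and no arithmetic hypothesis on the parameters. It also shows that the algebra maps onto the centralizer of $\q(n)$.
\end{abstract}

\maketitle

\section{Introduction}

Classical Schur--Weyl duality says that the general linear group and the symmetric group generate each other's centralizers on a tensor power $V^{\otimes d}$ of the natural module. The multiplicity spaces of the first group are therefore irreducible modules for the second, and Young's seminormal form describes them in terms of tableaux.

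One can look for a similar description after inserting further tensor factors. For $\mathfrak{sl}_n$, Arakawa--Suzuki \cite{AS} treated $M\otimes V^{\otimes d}$ by means of the degenerate affine Hecke algebra. Daugherty \cite{Da} introduced degenerate two boundary algebras acting on $M\otimes N\otimes V^{\otimes d}$, and found their seminormal forms when $M$ and $N$ are indexed by rectangles. Her results were carried over to $\mathfrak{gl}(n|m)$ by Zhu \cite{Zhu1}.

In Type Q the basic duality is due to Sergeev \cite{Se1}. Hill--Kujawa--Sussan \cite{HKS} made Nazarov's affine Hecke--Clifford algebra \cite{Naz} act on $M\otimes V^{\otimes d}$, and the calibrated modules for that algebra were described in \cite{HKS} and by Wan \cite{Wan}. The two boundary case is the subject of Zhu's paper \cite{Zhu}. Fix $n,p\geq 1$ and $d\geq 0$, let $\alpha=(n,n-1,\dots,1)$, and put
\[
W=L(\alpha)\otimes L(p)\otimes V^{\otimes d},\qquad \ZZ_d=\End_{\q(n)}(W),\qquad \LL^\lambda=\Hom_{\q(n)}(L(\lambda),W).
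\]
The nonzero $\LL^\lambda$ are the irreducible $\ZZ_d$-modules occurring in $W$. Zhu defines a superalgebra $\Hev$ that acts on $W$, and a larger one $\Hod$ that acts when $n$ is odd. She also writes down modules $\DD^\lambda_f$ and $\EE^\lambda_f$ for them, which depend on a function $f$ on tableaux. We recall these definitions in Sections~\ref{sec:algebra}, \ref{sec:quotient} and~\ref{sec:modules}. Our purpose is to give a simpler proof of her main result, \cite[Theorem~1.5]{Zhu}.

\begin{theorem}\label{main}
Suppose that $L(\lambda)$ occurs in $W$. If $n$ is even, then $\LL^\lambda$ is irreducible over $\Hev$ and is isomorphic to $\DD^\lambda_f$ for some $f$. If $n$ is odd, then $\LL^\lambda$ is irreducible over $\Hod$ and is isomorphic to $\EE^\lambda_f$ for some $f$.
\end{theorem}

The argument of \cite{Zhu} checks the defining relations on $\DD^\lambda_f$ one at a time, classifies the abstract modules with the same eigenvalues, and applies the classification to $\LL^\lambda$. The first two steps use computer algebra. The second also assumes that $n^2(n+1)^2+p^2(p+1)^2$ is not a square, which excludes pairs such as $(n,p)=(6,7)$.

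We omit both steps and compute in $\LL^\lambda$, where the relations hold automatically. What makes this easy is the identity $\y_1^3=p(p+1)\y_1$ for the odd Casimir operator $\y_1$ on $L(p)\otimes V$. It holds on $W$, whereas the algebra only imposes its consequence $\y_1^4=p(p+1)\y_1^2$. The projection $\pi=\y_1^2/p(p+1)$ then satisfies $\pi\y_1=\y_1$, and its rank is known from the Pieri rule. These two facts give two linear equations for the diagonal blocks of $\pi$, and the boundary generator is recovered from $\pi$ (Proposition~\ref{boundary}). The same proof yields the following.

\begin{theorem}\label{extra}
\textup{(1)} The formulas for $\DD^\lambda_f$ and $\EE^\lambda_f$ define modules exactly when $f(T)$ depends only on the vertices of the path $T$ in Rows $0$ and $1$. These modules are irreducible, and any such $f$ may be used in Theorem~\ref{main}.

\textup{(2)} The map $\Hev\to\ZZ_d$ for even $n$, and the map $\Hod\to\ZZ_d$ for odd $n$, is surjective.
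\end{theorem}

Part (1) is \cite[Theorem~1.3]{Zhu}, together with a necessary condition on $f$ that is not stated there. Part (2) is the full form of the duality, of which \cite{Zhu} states a weak form. We do not reprove the classification \cite[Theorem~1.4]{Zhu}; Remark~\ref{counter} shows that it needs a further hypothesis.

No result of \cite{Zhu} is used. We quote only Sergeev's description of polynomial modules and two classical identities for Schur $P$-functions, all stated in Section~\ref{sec:poly}. The algebras, the modules and the eigenvalues are Zhu's. Studying the boundary generator on blocks of at most two tableaux, and turning the relation for the second boundary into an anticommutator, are ideas from \cite{Da,Zhu}. Section~\ref{sec:casimir} adapts the odd Jucys--Murphy elements and highest weight calculations of \cite{Se2,HKS}. Section~\ref{sec:transp} follows \cite{Naz,HKS,Wan}, with a normalization borrowed from Okounkov--Vershik \cite{OV}. To our knowledge, the new ingredient is the use of $\pi$ in Section~\ref{sec:boundary}.

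\section{Commuting actions}

\subsection{The superalgebra $\q(n)$ and its Casimir tensor}
We work over $\C$ and use the Koszul sign rule. Homomorphisms may be odd, so a module is not distinguished from its parity shift. We write $\{a,b\}=ab+ba$.

Let $V$ have even basis vectors $e_1,\dots,e_n$ and odd basis vectors $f_1,\dots,f_n$. The Lie superalgebra $\q=\q(n)\subset\End(V)$ is spanned by the matrices $e_{ij}$ and $f_{ij}$ below, and it supercommutes with $C$:
\[
e_{ij}=\begin{bmatrix}E_{ij}&0\\0&E_{ij}\end{bmatrix},\qquad
f_{ij}=\begin{bmatrix}0&E_{ij}\\E_{ij}&0\end{bmatrix},\qquad
C=\begin{bmatrix}0&-I_n\\I_n&0\end{bmatrix}.
\]
On $V^{\otimes d}$, let $c_i$ be $C$ acting in the $i$-th factor, and let $s_i$ be the signed flip of the factors $i$ and $i+1$. These are $\q$-endomorphisms. The odd Casimir tensor is
\[
\Omega=\sum_{i,j}\big(e_{ij}\otimes f_{ji}-f_{ij}\otimes e_{ji}\big)\in\q\otimes\q .
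\]
On $V\otimes V$ we have
\begin{equation}\label{omegaVV}
\Omega=(c_2-c_1)s_1 .
\end{equation}
Indeed, both sides anticommute with $c_1$ and $c_2$, and both send $e_a\otimes e_b$ to $e_b\otimes f_a-f_b\otimes e_a$. Since $\q\otimes\q$ acts faithfully on $V\otimes V$, it follows that $[g\otimes1+1\otimes g,\Omega]=0$ for all $g\in\q$. So $\Omega$ is an odd $\q$-endomorphism of any tensor product of two modules.

For two factors $a,b$ of a longer tensor product, let $\Omega_{a,b}$ be $\Omega$ acting in these factors. Note that $\Omega_{b,a}=-\Omega_{a,b}$. For disjoint sets of factors $I,J$, put $\Omega_{I,J}=\sum_{a\in I,\,b\in J}\Omega_{a,b}$.

\begin{lemma}\label{nest}
Let $\phi$ be a homogeneous $\q$-endomorphism of the product of the factors in a set $K$, extended by the identity. If $K$ is contained in $I$, contained in $J$, or disjoint from both, then $\phi$ supercommutes with $\Omega_{I,J}$.
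\end{lemma}

\begin{proof}
The map $\phi$ supercommutes with the diagonal action of $\q$ on the factors in $I$, and with that on the factors in $J$. The operator $\Omega_{I,J}$ is $\Omega$ evaluated in these two actions.
\end{proof}

\subsection{The two boundary algebra and its action}\label{sec:algebra}
The superalgebra $\Hd$ has even generators $s_1,\dots,s_{d-1}$ and odd generators $c_1,\dots,c_d$, $\x_1$, $\z_0,\dots,\z_d$. Put $\y_1=\z_1-\x_1$ and $\x_2=s_1\x_1s_1-(c_1-c_2)s_1$. The relations are as follows; anything that involves an index larger than $d$ is omitted.
\begin{enumerate}
\item[(R1)] The $s_i$ satisfy the Coxeter relations of $S_d$, $c_i^2=-1$, $\{c_i,c_j\}=0$ for $i\neq j$, and $s_ic_j=c_{s_i(j)}s_i$.
\item[(R2)] $s_i\z_i=\z_{i+1}s_i+c_i-c_{i+1}$.
\item[(R3)] $s_i$ commutes with $\z_j$ for $j\neq i,i+1$, and with $\x_1$ for $i\geq2$. Each $c_i$ anticommutes with $\x_1$ and with all $\z_j$.
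\item[(R4)] $\{\z_0,\z_1\}=\{\z_1,\z_2\}=\{\x_1,\z_2\}=\{\x_1,\x_2\}=\{\x_1,\z_0-\y_1\}=0$.
\end{enumerate}

\begin{prop}\label{action}
For any $\q$-modules $M$ and $N$, the algebra $\Hd$ acts on $M\otimes N\otimes V^{\otimes d}$ by $\q$-endomorphisms, with $s_i,c_i$ as above and
\[
\x_1=\Omega_{M,1},\qquad \z_0=\Omega_{M,N},\qquad \z_i=\Omega_{\{M,N,1,\dots,i-1\},\,i}\quad(i\geq1).
\]
In this action the $\z_i$ anticommute pairwise, $\x_1$ and $\y_1$ anticommute with $\z_j$ for $j\geq2$, and $\{\y_1,\z_0+\x_1\}=0$.
\end{prop}

\begin{proof}
Relation (R1) is clear. Relation (R2) follows from $s_i\z_is_i=\z_{i+1}-\Omega_{i,i+1}$ and \eqref{omegaVV}. We have
\[
\y_1=\Omega_{N,1},\qquad \x_2=\Omega_{\{M,1\},2},\qquad \z_0-\y_1=\Omega_{\{M,1\},N},\qquad \z_0+\x_1=\Omega_{M,\{N,1\}},
\]
so every remaining relation is a case of Lemma~\ref{nest}.
\end{proof}

\section{The quotient algebras}

\subsection{Polynomial modules}\label{sec:poly}
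We use the following results of Sergeev \cite{Se1}; see also \cite[Section~4]{WW}. The module $V^{\otimes k}$ is semisimple. Its simple summands are the modules $L(\lambda)$ of highest weight $\lambda$, where $\lambda$ is a strict partition of $k$ of length $\ell(\lambda)\leq n$. The character of $L(\lambda)$ is $2^{\lceil\ell(\lambda)/2\rceil}P_\lambda$, where $P_\lambda$ is the Schur $P$-function in $n$ variables. The algebra $\End_\q(L(\lambda))$ is $\C$ if $\ell(\lambda)$ is even. If $\ell(\lambda)$ is odd, it is spanned by $1$ and an odd element of square $-1$.

Let $\mathbf s_\nu$ be the Schur polynomial in $n$ variables of a partition $\nu$ with at most $n$ rows. Then \cite[III.2 and III.8]{Mac}
\[
P_{\alpha+\nu}=P_\alpha\,\mathbf s_\nu,\qquad P_{(k)}=\sum_\eta \mathbf s_\eta ,
\]
where $\eta$ runs over the hooks with $k$ boxes and at most $n$ rows. Comparing characters, and using the Pieri rule for $\mathbf s_\nu\mathbf s_{(1)}$, we get
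\begin{equation}\label{pieri}
L(\alpha)\otimes L(k)\simeq\bigoplus_\eta L(\alpha+\eta)^{\oplus2},\qquad
L(\alpha+\nu)\otimes V\simeq\bigoplus_{\nu^+}L(\alpha+\nu^+)^{\oplus2}.
\end{equation}
Here $\nu^+$ runs over the partitions with at most $n$ rows obtained by adding a box to $\nu$.

The \emph{content} of a box in a shifted diagram is its column minus its row. A box added to row $i$ of $\lambda$ thus has content $\lambda_i$. The box $(i,j)$ of $\nu$ has content $n+j-i\geq1$ in $\alpha+\nu$.

\subsection{Eigenvalues of the Casimir tensor}\label{sec:casimir}

\begin{lemma}\label{onebox}
Every simple summand of $L(\lambda)\otimes V$ has the form $L(\lambda+\epsilon_i)$. On such a summand $\Omega^2=\lambda_i(\lambda_i+1)$, and $\Omega=0$ if $\lambda_i=0$.
\end{lemma}

\begin{proof}
Let $\xi\neq0$ be a weight vector that is singular, that is, killed by all $e_{kl},f_{kl}$ with $k<l$. Write $\xi=\sum_j\xi_j$ with $\xi_j\in L(\lambda)\otimes V_j$, where $V_j=\langle e_j,f_j\rangle$. For $g\in\{e_{kl},f_{kl}\}$ with $k<l$, the $j$-th component of $g\xi=0$ reads
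\begin{equation}\label{singular}
(g\otimes1)\xi_j+\delta_{jk}(1\otimes g)\xi_l=0 .
\end{equation}
Let $i$ be maximal with $\xi_i\neq0$. Taking $j=i$ shows that $\xi_i\in L(\lambda)_\lambda\otimes V_i$. Hence $\xi$ has weight $\lambda+\epsilon_i$, and a singular vector of this weight is determined by its $i$-th component. Now
\[
(\Omega\xi)_i=\sum_{j\leq i}(e_{ji}\otimes f_{ij}-f_{ji}\otimes e_{ij})\xi_j .
\]
By \eqref{singular}, a term with $j<i$ equals $\big(1\otimes(e_{ij}f_{ji}-f_{ij}e_{ji})\big)\xi_i$, which is zero because both matrix products equal $f_{ii}$. So $\Omega$ acts on $i$-th components by $\lambda_i(1\otimes f_{ii})-f_{ii}\otimes1$. The two terms anticommute and $f_{ii}^2=e_{ii}$, so the square is $\lambda_i^2+\lambda_i$. If $\lambda_i=0$, the operator itself is zero, since $f_{ii}$ kills the vectors of weight $\lambda$ in $V^{\otimes|\lambda|}$. Finally, each simple summand is generated by a singular vector.
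\end{proof}

\begin{lemma}\label{hook}
Let $\gamma=\alpha+\eta$, where $\eta$ is a hook with $p$ boxes and at most $n$ rows, and let $m=\gamma_1$. Then $m>p$, and $\Omega^2=mp(m-p)$ on the $L(\gamma)$-isotypic component of $L(\alpha)\otimes L(p)$.
\end{lemma}

\begin{proof}
Let $\Theta_k=\sum_{i<j}\Omega_{i,j}$ on $V^{\otimes k}$. On $V^{\otimes k}\otimes V^{\otimes l}$ we have $\Theta_{k+l}=\Theta_k\otimes1+1\otimes\Theta_l+\Omega$. The three terms anticommute by Lemma~\ref{nest}, so
\[
\Theta_{k+l}^2=\Theta_k^2\otimes1+1\otimes\Theta_l^2+\Omega^2 .
\]
Taking $l=1$, Lemma~\ref{onebox} and induction show that $\Theta_k^2$ acts on every copy of $L(\lambda)$ by $\omega(\lambda)=\frac13\sum_i(\lambda_i^3-\lambda_i)$. Taking $k=|\alpha|$ and $l=p$, we see that the required scalar is $\omega(\gamma)-\omega(\alpha)-\omega(p)$. If $\eta$ has $j+1$ rows, then $m-p=n-j\geq1$, and $\gamma$ arises from $\alpha$ by replacing the part $m-p$ with $m$. The scalar is therefore $\frac13\big(m^3-(m-p)^3-p^3\big)=mp(m-p)$.
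\end{proof}

\subsection{The extra relations}\label{sec:quotient}
Put $N_0=n(n+1)$ and $P_0=p(p+1)$. The algebra $\Hev$ is obtained from $\Hd$ by adjoining an odd generator $c_0$ of square $-1$ that supercommutes with $\Hd$, and imposing
\[
\x_1^2=N_0,\qquad \y_1^2(\y_1^2-P_0)=0 .
\]
The algebra $\Hod$ is obtained by adjoining one more odd generator $c_M$ of square $-1$ that supercommutes with $\Hev$.

From now on $M=L(\alpha)$ and $N=L(p)$. Let $c_0$ act on $W$ by an odd endomorphism of $N$ of square $-1$. If $n$ is odd, let $c_M$ act by such an endomorphism of $M$.

\begin{prop}\label{quotient}
This defines an action of $\Hev$ on $W$ by $\q$-endomorphisms, and of $\Hod$ if $n$ is odd. Let $\pi$ be the projection of $N\otimes V$ onto its $L(p+1)$-isotypic component, extended to $W$ by the identity. This component is $L(p+1)^{\oplus 2}$, and
\begin{equation}\label{pi}
\y_1^2=P_0\pi,\qquad \pi\y_1=\y_1\pi=\y_1 .
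\end{equation}
\end{prop}

\begin{proof}
The relations for $c_0$ and $c_M$ follow from Lemma~\ref{nest}. The only simple summand of $M\otimes V$ is $L(\alpha+\epsilon_1)$, so Lemma~\ref{onebox} gives $\x_1^2=N_0$. The same lemma shows that $\y_1^2=P_0$ on the $L(p+1)$-isotypic component of $N\otimes V$, and that $\y_1=0$ on the other components. The weight $(p+1)\epsilon_1$ has multiplicity $4$ in $N\otimes V$, multiplicity $2$ in $L(p+1)$, and does not occur in the other summands. So $L(p+1)$ occurs twice.
\end{proof}

We will also use the even generators $z_i=\z_ic_i$ and $x_1=\x_1c_1$. They commute with $c_M$, and
\begin{equation}\label{twist}
z_i^2=\z_i^2,\qquad z_ic_j=(-1)^{\delta_{ij}}c_jz_i,\qquad x_1c_j=(-1)^{\delta_{1j}}c_jx_1\qquad(0\leq i,j\leq d).
\end{equation}
On $W$ the $z_i$ commute with each other, and $x_1$ commutes with $z_j$ for $j\geq2$. Relation (R2) and its conjugate by $s_i$ become
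\begin{equation}\label{hecke}
z_{i+1}s_i=s_iz_i+1-c_ic_{i+1},\qquad z_is_i=s_iz_{i+1}-1-c_ic_{i+1}.
\end{equation}

\section{Calibrated modules}

\subsection{Paths in the Bratteli graph}\label{sec:paths}
A \emph{path} is a sequence $T=(T^{(0)},\dots,T^{(d)})$ of strict partitions with $n$ parts, where $T^{(0)}-\alpha$ is a hook with $p$ boxes and each later term adds one box. We call $T^{(j)}$ the vertex of $T$ in Row $j$. Let $\Gamma^\lambda$ be the set of paths ending at $\lambda$. By \eqref{pieri}, it is nonempty exactly when $L(\lambda)$ occurs in $W$, and we fix such a $\lambda$. We view $T$ as a standard tableau of shape $\lambda/T^{(0)}$, with $i$ in the box added at step $i$. Let $c_T(i)$ be the content of that box, and let $m_T$ be the first part of $T^{(0)}$. Define the positive numbers
\[
\kk_T(0)=\sqrt{m_Tp(m_T-p)},\qquad \kk_T(i)=\sqrt{c_T(i)(c_T(i)+1)}\quad(1\leq i\leq d).
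\]
These numbers determine $T$, and hence $\lambda$. Indeed, $\kk_T(0)$ determines $m_T$ and thus $T^{(0)}$, and the addable boxes of a diagram have distinct contents.

For $0\leq i<d$, at most one path differs from $T$ in Row $i$ only. We call it $s_iT$, and put $s_iT=\star$ if there is none. For $i\geq1$, it is obtained by exchanging the entries $i$ and $i+1$. The difference $|c_T(i)-c_T(i+1)|$ is $1$ if $s_iT=\star$, and at least $2$ otherwise.

To describe $s_0$, write $\kk_0,\kk_1$ for $\kk_T(0),\kk_T(1)$, and $\kk_0',\kk_1'$ for the same numbers attached to $s_0T$. There are two cases.

\emph{Case 1: $T^{(1)}-\alpha$ is not a hook.} Then $1$ lies in its box $(2,2)$. So $s_0T=\star$ and $\kk_1^2=N_0$.

\emph{Case 2: $T^{(1)}-\alpha=(k+1,1^l)$ with $k+l=p$.} Then $1$ lies at the end of the arm, which requires $k\geq1$, or at the end of the leg, which requires $l\geq1$. Put $(r,r')=(n+k,\,l-n-1)$ for the arm and $(r,r')=(l-n-1,\,n+k)$ for the leg. For both positions,
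\begin{equation}\label{r}
r+r'=p-1,\qquad rr'<0,\qquad \kk_0^2=pr(r-p),\qquad \kk_1^2=r(r+1).
\end{equation}
Let $h=r(r+1)-N_0$ and $h'=r'(r'+1)-N_0$. Then $h\neq0$, and \eqref{r} gives
\begin{equation}\label{ids}
h-h'=p(2r+1-p)\neq0,\qquad \kk_0^2+p\kk_1^2=r(h-h'),\qquad \kk_0^2+p^2\kk_1^2=P_0r^2 .
\end{equation}
If $k,l\geq1$, then $s_0$ moves $1$ to the other end. This exchanges $r$ with $r'$ and $h$ with $h'$, and changes $m_T$ by $1$. If $k=0$ or $l=0$, then $s_0T=\star$, and $h'=0$ because $r'\in\{n,-n-1\}$.

\begin{lemma}\label{connected}
\textup{(1)} Any two standard tableaux of the same skew shape are joined by a chain of exchanges of consecutive entries, passing through standard tableaux.

\textup{(2)} The numbers $m_T$, $T\in\Gamma^\lambda$, form an interval. If $m$ and $m+1$ lie in it, then some $T\in\Gamma^\lambda$ has $m_T=m$ and $m_{s_0T}=m+1$, and $T^{(0)},T^{(1)}$ are determined by $m$.
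\end{lemma}

\begin{proof}
(1) Let $R$ be the tableau filled in order along the rows, from the top row down. An \emph{inversion} of $T$ is a pair of boxes whose entries are in opposite orders in $T$ and in $R$. If $T\neq R$, then some $i+1$ lies in a higher row than $i$. Exchanging these entries gives a standard tableau with one inversion fewer.

(2) The hook $(k,1^{p-k})$ lies in $\nu=\lambda-\alpha$ exactly when $1\leq k\leq\nu_1$ and $1\leq p-k+1\leq\ell(\nu)$. These $k$ form an interval. For two consecutive values, $T^{(1)}-\alpha$ must be the union of the two hooks. This union lies in $\nu$, so it is on a path to $\lambda$.
\end{proof}

\subsection{The modules $\DD^\lambda_f$ and $\EE^\lambda_f$}\label{sec:modules}
We recall the construction in \cite[Section~4.2]{Zhu}. Let $f$ be a function on $\{T\in\Gamma^\lambda\mid s_0T\neq\star\}$ such that
\begin{equation}\label{f}
f(T)f(s_0T)=-\frac{(\kk_0^2+p^2\kk_1^2)(N_0-\kk_1^2)(N_0-\kk_1'^2)}{(\kk_0^2+p\kk_1^2)^2\big((\kk_0-\kk_0')^2+(\kk_1+\kk_1')^2\big)} .
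\end{equation}
By \eqref{ids}, this condition is equivalent to
\begin{equation}\label{f2}
f(T)f(s_0T)\big((\kk_0-\kk_0')^2+(\kk_1+\kk_1')^2\big)=-\frac{P_0hh'}{(h-h')^2}.
\end{equation}
In particular $f$ is nowhere zero.

Let $\DD^\lambda_f$ be the free module with basis $\{v_T\}_{T\in\Gamma^\lambda}$ over the Clifford algebra on $c_0,\dots,c_d$, where $v_T$ has the parity of $m_T$. For $1\leq i<d$ write $a=\kk_T(i)$, $b=\kk_T(i+1)$, and let
\[
\tau_T(i)=\sqrt{1-\frac1{(a-b)^2}-\frac1{(a+b)^2}} .
\]
The even generators act by
\begin{align}
z_iv_T&=\kk_T(i)v_T,\label{zact}\\
s_iv_T&=\Big(\frac1{b-a}+\frac{c_ic_{i+1}}{a+b}\Big)v_T+\tau_T(i)\,v_{s_iT},\label{sact}\\
x_1v_T&=\frac{(N_0p+\kk_0^2)\kk_1+(\kk_1^2-N_0)\kk_0\,c_0c_1}{\kk_0^2+p\kk_1^2}\,v_T+f(T)\big((\kk_0-\kk_0')c_0+(\kk_1+\kk_1')c_1\big)v_{s_0T},\label{xact}
\end{align}
where terms containing $v_\star$ are omitted. These formulas extend to $\DD^\lambda_f$ by moving the generators past the $c_j$, using (R1) and \eqref{twist}. In \cite{Zhu} the action of $x_1$ is displayed as a $4\times4$ matrix, whose first column is \eqref{xact}. The space $\EE^\lambda_f=\DD^\lambda_f\oplus c_M\DD^\lambda_f$ is defined by the same formulas over the Clifford algebra on $c_M,c_0,\dots,c_d$.

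We do not yet claim that these are modules. We will find a basis of $\LL^\lambda$ on which the formulas hold.

\subsection{Eigenspaces in $\LL^\lambda$}
If $n$ is even, put $\K=\K^\lambda=\LL^\lambda$. If $n$ is odd, choose an odd $\phi\in\End_\q(L(\lambda))$ with $\phi^2=-1$, and define $J(g)=(-1)^{\bar g}c_M\circ g\circ\phi$ for $g\in\LL^\lambda$. Then $J$ is an even involution that commutes with $\Hev$ and anticommutes with $c_M$. Let $\K=\K^\lambda$ be its fixed space. This is an $\Hev$-module, and $\LL^\lambda=\K\oplus c_M\K$.

For either parity, suppose that $E\in\ZZ_d$ is an even idempotent, commuting with $c_M$ if $n$ is odd. Then
\begin{equation}\label{mult}
\dim E\K=[EW:L(\lambda)].
\end{equation}
For odd $n$ this holds because $\dim E\LL^\lambda$ is twice the multiplicity and $E\LL^\lambda=E\K\oplus c_ME\K$.

Let $E^{(j)}_\mu$ be the projection of $M\otimes N\otimes V^{\otimes j}$ onto its $L(\mu)$-isotypic component, extended to $W$ by the identity. It commutes with every $\q$-endomorphism of these $j+2$ factors, or of the remaining ones. So these projections commute with each other and with the Clifford generators. They also commute with all $\z_i$, by Lemma~\ref{nest} when $i>j$. Put $E_T=\prod_jE^{(j)}_{T^{(j)}}$, $\K_T=E_T\K$ and $\K_\star=0$. Since $s_i$ commutes with $E^{(j)}_\mu$ for $j\neq i$, and $\x_1$ does so for $j\geq1$, we have
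\begin{equation}\label{support}
\K=\bigoplus_{T\in\Gamma^\lambda}\K_T,\qquad s_i\K_T\subset\K_T\oplus\K_{s_iT},\qquad \x_1\K_T\subset\K_T\oplus\K_{s_0T}.
\end{equation}
Let $\K_T^+=\{v\in\K_T\mid z_iv=\kk_T(i)v\text{ for }0\leq i\leq d\}$.

\begin{lemma}\label{lines}
\textup{(1)} The space $\K_T^+$ is spanned by one homogeneous vector, and this vector freely generates $\K_T$ over the Clifford algebra on $c_0,\dots,c_d$. The joint eigenspaces of $z_0,\dots,z_d$ on $\K$ are the lines $c_0^{\varepsilon_0}\cdots c_d^{\varepsilon_d}\K_T^+$, with $\varepsilon_i\in\{0,1\}$.

\textup{(2)} A homogeneous operator on $\K_T$ that supercommutes with all $c_i$ and $\z_i$, $0\leq i\leq d$, is a scalar. If it is odd, it is zero.
\end{lemma}

\begin{proof}
By \eqref{pieri} and \eqref{mult}, $\dim\K_T=2^{d+1}$. By Lemmas~\ref{onebox} and~\ref{hook}, $z_i^2=\kk_T(i)^2\neq0$ on $\K_T$. So $\K_T$ is the sum of $2^{d+1}$ graded joint eigenspaces, with eigenvalues $\pm\kk_T(i)$. The $c_i$ permute them transitively by \eqref{twist}, so each is a line. Different paths have different eigenvalues, which proves (1). An operator as in (2) commutes with all $z_i$. It therefore acts on $\K_T^+$ by a scalar, which is zero if the operator is odd. Now use that $\K_T^+$ generates $\K_T$.
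\end{proof}

\subsection{The action of the transpositions}\label{sec:transp}
If $s_iT\neq\star$, then $\tau_T(i)\neq0$. Indeed, with $k=c_T(i)$ and $l=c_T(i+1)$ we have $|k-l|\geq2$ and
\[
\tau_T(i)^2=\Big(1-\frac1{(k-l)^2}\Big)\Big(1-\frac1{(k+l+1)^2}\Big).
\]
Note that $\tau_T(i)$ depends only on the unordered pair of boxes containing $i$ and $i+1$.

\begin{prop}\label{transp}
There are nonzero vectors $v_T\in\K_T^+$ for which \eqref{sact} holds. The parity of $v_T$ depends only on $T^{(0)}$.
\end{prop}

\begin{proof}
For $v\in\K_T^+$ put $\Psi_iv=s_iv-\big(\frac1{b-a}+\frac{c_ic_{i+1}}{a+b}\big)v$. By \eqref{hecke} and (R3), this vector has the eigenvalues of $v$, with those of $z_i$ and $z_{i+1}$ exchanged. By \eqref{support} and Lemma~\ref{lines}, it lies in $\K^+_{s_iT}$, and it is zero if $s_iT=\star$. If $s_iT\neq\star$, the component of $s_i^2v=v$ in $\K_T$ reads
\[
\Big(\frac1{b-a}-\frac{c_ic_{i+1}}{a+b}\Big)\Big(\frac1{b-a}+\frac{c_ic_{i+1}}{a+b}\Big)v+\Psi_i^2v=v .
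\]
Thus $\Psi_i^2v=\tau_T(i)^2v$, and $\Psi_i:\K_T^+\to\K_{s_iT}^+$ is an even isomorphism.

Fix the shape $\lambda/T^{(0)}$, let $R$ be its row tableau as in Lemma~\ref{connected}, and choose $0\neq v_R\in\K_R^+$. Let $w_T\in S_d$ be the permutation with $T=w_TR$, and put $v'_T=E_Tw_Tv_R$. By the proof of Lemma~\ref{connected}, $w_T$ is a product of as many $s_i$ as $T$ has inversions. So by \eqref{support}, $w_Tv_R$ has no component at a tableau with more inversions than $T$. If $S=s_iT$ has one more inversion than $T$, it follows that
\[
v'_S=E_Ss_i(E_T+E_S)w_Tv_R=E_Ss_iv'_T .
\]
By induction, each $v'_T$ is a nonzero vector of $\K_T^+$ with the parity of $v_R$, and $v'_S=\Psi_iv'_T$. Let $v_T$ be $v'_T$ divided by the product of the numbers $\tau$ attached to the inversions of $T$. Then $\Psi_iv_T=\tau_T(i)v_S$. Applying $\Psi_i$ again gives $\Psi_iv_S=\tau_T(i)v_T$.
\end{proof}

\subsection{The action of the boundary generator}\label{sec:boundary}

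\begin{prop}\label{boundary}
For any choice of nonzero vectors $v_T\in\K_T^+$, formula \eqref{xact} holds with a function $f$ satisfying \eqref{f}.
\end{prop}

\begin{proof}
Write $u=\z_0$, $z=\z_1$, $y=\y_1$ and $H=z^2-N_0$. Since $\x_1=z-y$, the relations $\x_1^2=N_0$ and $\{y,u+\x_1\}=0$, together with \eqref{pi}, give
\begin{equation}\label{anti}
\{z,y\}=P_0\pi+H,\qquad \{u,y\}=P_0\pi-H .
\end{equation}
Also $\pi$ commutes with $u+z=(u+\x_1)+y$, and $y$ anticommutes with all $c_i$ and with $\z_2,\dots,\z_d$. In terms of the even generators,
\[
u=c_0z_0,\qquad z=c_1z_1,\qquad x_1=z_1-yc_1 .
\]

Let $S=s_0T$. All of these operators preserve $\K_T\oplus\K_S$, and the $c_i$ and $\z_i$ preserve each summand. We write $X_{ST}:\K_T\to\K_S$ for a block of an operator $X$, and similarly for the other blocks. By Proposition~\ref{quotient} and \eqref{pieri}, the image of $\pi$ on $M\otimes N\otimes V$ contains $L(T^{(1)})$ four times if $T^{(1)}-\alpha$ is a hook, and not at all otherwise. Each later step of the path doubles the multiplicity. By \eqref{mult}, the rank of $\pi$ on $\K_T\oplus\K_S$ is thus $0$ in Case~1 of Section~\ref{sec:paths}, and $2^{d+1}=\dim\K_T$ in Case~2.

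In Case~1 we get $y=\pi y=0$ and $x_1=z_1$ on $\K_T$. This is \eqref{xact}, because $\kk_1^2=N_0$. From now on we are in Case~2, so $H$ acts by $h$ on $\K_T$ and by $h'$ on $\K_S$.

\smallskip
1) \emph{The diagonal blocks of $\pi$.} By \eqref{anti},
\[
P_0\pi_{TT}=\{z,y_{TT}\}-h=\{u,y_{TT}\}+h .
\]
As $z^2$ and $u^2$ are scalars on $\K_T$, the block $\pi_{TT}$ commutes with $z$ and $u$. By Lemma~\ref{lines} it is a scalar $\theta$. Likewise $\pi_{SS}$ is a scalar $\theta'$; we put $\theta'=0$ if $S=\star$. The trace of $\pi$ is its rank, so $\theta+\theta'=1$.

Next, $2H=\{z-u,y\}$ by \eqref{anti}, and $1-\pi$ kills $y$ on both sides by \eqref{pi}. Hence $(1-\pi)H$ has trace zero on $\K_T\oplus\K_S$, which says that $\theta'h+\theta h'=0$. (If $S=\star$, this equation holds because $\theta'=h'=0$.) Therefore
\begin{equation}\label{theta}
\theta=\frac{h}{h-h'},\qquad \theta'=\frac{h'}{h'-h}.
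\end{equation}

2) \emph{The diagonal blocks of $y$.} Let $\sigma=(pz-u)/r$ on $\K_T$. By \eqref{r} and \eqref{ids},
\[
\{z,\sigma\}=2p(r+1)=P_0+(h-h'),\qquad \{u,\sigma\}=2p(p-r)=P_0-(h-h'),\qquad \sigma^2=P_0 .
\]
Multiplying the first two equations by $\theta$ and comparing with \eqref{anti}, we see that the odd operator $y_{TT}-\theta\sigma$ anticommutes with $z$ and $u$. It is zero by Lemma~\ref{lines}. Since $\sigma c_1=(pz_1-c_0c_1z_0)/r$ and $\theta/r=h/(\kk_0^2+p\kk_1^2)$, we obtain
\[
(x_1)_{TT}v_T=\Big(\kk_1-\frac{h\,(p\kk_1-\kk_0c_0c_1)}{\kk_0^2+p\kk_1^2}\Big)v_T .
\]
As $h=\kk_1^2-N_0$, this is the first term of \eqref{xact}. If $S=\star$ we are done.

\smallskip
3) \emph{The off-diagonal blocks.} Let $S\neq\star$, so that $\theta\theta'\neq0$. By symmetry $y_{SS}=\theta'\sigma'$, where $\sigma'=(pz-u)/r'$ on $\K_S$. The $ST$-blocks of $\pi y=y$ and $y\pi=y$ give
\[
y_{ST}=\pi_{ST}\,\sigma=\sigma'\,\pi_{ST}.
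\]
The block $\pi_{ST}$ also commutes with $u+z$, so it intertwines the commutators
\[
[u+z,\sigma]=\frac{2(p+1)}{r}\,c_0c_1z_0z_1\qquad\text{and}\qquad [u+z,\sigma']=\frac{2(p+1)}{r'}\,c_0c_1z_0z_1 .
\]
It commutes with $c_0c_1$, and hence intertwines $z_0z_1/r$ with $z_0z_1/r'$. So does $(x_1)_{ST}=-\pi_{ST}\sigma c_1$, because $\sigma c_1$ commutes with $z_0z_1$. Since $rr'<0$, the vector $w=(x_1)_{ST}v_T$ lies in an eigenspace of $z_0z_1$ with negative eigenvalue. It also satisfies $z_jw=\kk_S(j)w$ for $j\geq2$. By Lemma~\ref{lines}, $w=(Ac_0+Bc_1)v_S$ for some scalars $A,B$.

Put $G=(z-u)c_1=z_1-c_0c_1z_0$. By (R4), $\{x_1,G\}=\{\x_1,z-u\}=2N_0$. Applying this to $v_T$ and taking the component in $\K_S$ gives $(\kk_1+\kk_0c_0c_1+G)w=0$. The coefficient of $c_0v_S$ in this equation is
\[
(\kk_1+\kk_1')A-(\kk_0-\kk_0')B=0 .
\]
So $w$ is the second term of \eqref{xact} for a unique scalar $f(T)$.

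Finally, we compute $(x_1)_{TS}(x_1)_{ST}v_T$ in two ways. By \eqref{xact} and \eqref{twist}, it is $v_T$ times the left side of \eqref{f2}. On the other hand,
\[
(x_1)_{TS}(x_1)_{ST}=y_{TS}\,y_{ST}=(y^2)_{TT}-y_{TT}^2=P_0\theta-P_0\theta^2=P_0\theta\theta',
\]
which by \eqref{theta} is the right side of \eqref{f2}.
\end{proof}

\subsection{Irreducible summands of the tensor space}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose the $v_T$ as in Proposition~\ref{transp}. By Lemma~\ref{lines} they form a basis of $\K$ over the Clifford algebra on $c_0,\dots,c_d$, and \eqref{zact} holds. Formulas \eqref{sact} and \eqref{xact} hold by Propositions~\ref{transp} and~\ref{boundary}. Since $x_1$ is even and $f$ is nowhere zero, $v_T$ and $v_{s_0T}$ have opposite parities. By Lemma~\ref{connected}(2), $v_T$ then has the parity of $m_T$, up to one overall shift. Hence $\DD^\lambda_f$ is an $\Hev$-module isomorphic to $\K$, and $\EE^\lambda_f$ is the $\Hod$-module induced from it. So $\LL^\lambda\simeq\DD^\lambda_f$ if $n$ is even, and $\LL^\lambda=\K\oplus c_M\K\simeq\EE^\lambda_f$ if $n$ is odd.

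A nonzero submodule of $\DD^\lambda_f$, graded or not, contains a joint eigenvector of the $z_i$, and hence some $v_T$. The coefficients of $v_{s_iT}$ in \eqref{sact} and of $v_{s_0T}$ in \eqref{xact} are invertible in the Clifford algebra. By Lemma~\ref{connected}, the submodule therefore contains every $v_T$. In $\EE^\lambda_f$, each joint eigenspace has a basis $v,c_Mv$ of vectors of opposite parities. So a nonzero graded submodule again contains some $v_T$, and hence all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extra}]
(1) Suppose that the formulas define a module for some $f$. Let $i\geq2$, and suppose that $s_0T$ and $s_iT$ are both different from $\star$. Comparing the coefficients of $v_{s_0s_iT}$ in $x_1s_iv_T=s_ix_1v_T$ gives $f(s_iT)=f(T)$. By Lemma~\ref{connected}(1), applied to the shape $\lambda/T^{(1)}$, the value $f(T)$ depends only on $T^{(0)}$ and $T^{(1)}$. This applies in particular to the function $f$ found above.

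Conversely, let $g$ be any solution of \eqref{f} with this property. Multiply each $v_T\in\K$ by a nonzero scalar $t(m_T)$. This preserves \eqref{zact} and \eqref{sact}, and replaces $f(T)$ with $f(T)\,t(m_T)/t(m_{s_0T})$. By Lemma~\ref{connected}(2), we can choose the $t(m)$ in increasing order of $m$ so that the new function equals $g$ whenever $m_{s_0T}=m_T+1$. By \eqref{f}, it then equals $g$ everywhere. So $\DD^\lambda_g\simeq\DD^\lambda_f$ and $\EE^\lambda_g\simeq\EE^\lambda_f$ are irreducible modules.

(2) The $\K^\lambda$ are irreducible as ungraded $\Hev$-modules. They are pairwise nonisomorphic, since the eigenvalues determine $\lambda$. By the density theorem, the image $\mathcal A$ of $\Hev$ in $\ZZ_d$ has dimension at least
\[
D=\sum_\lambda(\dim\K^\lambda)^2=\sum_\lambda[W:L(\lambda)]^2 .
\]
If $n$ is even, then $\dim\ZZ_d=D$. If $n$ is odd, then $\dim\ZZ_d=2D$, and the image of $\Hod$ contains $\mathcal A+c_M\mathcal A$. This sum is direct, because on each $\LL^\lambda$ the first summand commutes with $J$ and the second anticommutes with it.
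\end{proof}

\begin{remark}\label{counter}
The eigenvalues alone do not always determine an abstract $\Hev$-module. Take $n=20$, $p=35$, $d=1$ and $\lambda=\alpha+(16,2,1^{18})$. There is one path, with $\kk_1^2=N_0=420$ and $\kk_0^2=P_0=3N_0$, and $\y_1=0$ on $\DD^\lambda_f$. Keep the action of the $c_i$ and $\z_i$, but let $\x_1$ act by $-\frac12(\z_0+\z_1)$. Then
\[
\x_1^2=N_0,\qquad \{\x_1,\z_1-\z_0\}=2N_0,\qquad \y_1^2=\tfrac14(\z_0+3\z_1)^2=P_0,
\]
so all defining relations hold. This module has the same eigenvalues as $\DD^\lambda_f$ but is not isomorphic to it, although $N_0^2+P_0^2=10N_0^2$ is not a square. Thus \cite[Theorem~1.4]{Zhu} fails for these parameters. In the proof of Proposition~\ref{boundary}, this module is ruled out by the rank of $\pi$.
\end{remark}

\begin{thebibliography}{HKS}

\bibitem[AS]{AS} T.~Arakawa and T.~Suzuki, \emph{Duality between $\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra}, J. Algebra \textbf{209} (1998), 288--304.

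\bibitem[Da]{Da} Z.~Daugherty, \emph{Degenerate two-boundary centralizer algebras}, Pacific J. Math. \textbf{258} (2012), 91--142.

\bibitem[HKS]{HKS} D.~Hill, J.~Kujawa and J.~Sussan, \emph{Degenerate affine Hecke--Clifford algebras and type $Q$ Lie superalgebras}, Math. Z. \textbf{268} (2011), 1091--1158.

\bibitem[Ma]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Na]{Naz} M.~Nazarov, \emph{Young's symmetrizers for projective representations of the symmetric group}, Adv. Math. \textbf{127} (1997), 190--257.

\bibitem[OV]{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

\bibitem[Se1]{Se1} A.~Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$}, Math. USSR-Sb. \textbf{51} (1985), 419--427.

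\bibitem[Se2]{Se2} A.~Sergeev, \emph{The Howe duality and the projective representations of symmetric groups}, Represent. Theory \textbf{3} (1999), 416--434.

\bibitem[Wa]{Wan} J.~Wan, \emph{Completely splittable representations of affine Hecke--Clifford algebras}, J. Algebraic Combin. \textbf{32} (2010), 15--58.

\bibitem[WW]{WW} J.~Wan and W.~Wang, \emph{Lectures on spin representation theory of symmetric groups}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{7} (2012), 91--164.

\bibitem[Zh1]{Zhu1} J.~Zhu, \emph{Two boundary centralizer algebras for $\mathfrak{gl}(n|m)$}, arXiv:1809.08172.

\bibitem[Zh2]{Zhu} J.~Zhu, \emph{Two boundary centralizer algebras for $\mathfrak{q}(n)$}, arXiv:1901.10328. Our references are to the arXiv version.

\end{thebibliography}

\end{document}
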